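\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{hy}[lem]{Hypothesis}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\IBr}{\mathrm{IBr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\ZZ}{\mathrm{Z}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\Qe}{\mathsf{Q}_8}

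\title{Finite groups with few nonlinear irreducible $p$-Brauer characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every prime $p$, we determine the finite groups with exactly three nonlinear irreducible $p$-Brauer characters, and we correct the list of those with exactly two. For an arbitrary number $n\ge1$ of nonlinear characters, we determine the group modulo its Frattini subgroup whenever the $p$-core is trivial and there are more than $cn^3$ linear characters. Here $c$ is an absolute constant, and the exponent $3$ is best possible.
\end{abstract}

\section{Introduction}

A finite group with few nonlinear irreducible representations has a very restricted structure. In characteristic zero, G.~Seitz \cite{Se} found the groups with one such representation and P.~P\'alfy \cite{Pa} those with two. Further small values are treated in \cite{BZ}, and I.~M.~Isaacs and D.~S.~Passman \cite{IP} considered an arbitrary number. In characteristic $p$, the case of one representation is due to S.~Dolfi and G.~Navarro \cite{DN}, and the case of two to F.~Jiang and Y.~Zeng \cite{JZ}. Since $\OO_p(G)$ acts trivially on all simple modules in characteristic $p$, one always assumes that $\OO_p(G)=1$.

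We go further in two directions. Theorem \ref{A} settles the case of three characters. Its proof also gives the case of two, without using the list in \cite{JZ}. Theorem \ref{B} concerns any number of characters.

We need some notation. We write $\nu(G)$ and $m(G)$ for the numbers of nonlinear and of linear irreducible $p$-Brauer characters of $G$. Throughout, $Q$ is a power of a prime $q\ne p$.

\begin{itemize}
\item Let $\omega$ generate $\F_{Q^e}^\times$, put $\pi=(Q^e-1)/(Q-1)$, and let $k$ divide both $Q^e-1$ and $s\pi$. Then $\Gamma(Q,e,k,s)$ is the group generated by the maps $x\mapsto\omega^kx$ and $x\mapsto\omega^sx^Q$ on $\F_{Q^e}$. These are exactly the subgroups of the semilinear groups (cf.\ \cite{Fo}), and we call them \emph{semilinear}. We denote by $t_1,t_2,\dots$ the cycle lengths of $i\mapsto Qi+s$ on $\Z/k$.
\item Let $\omega$ generate $\F_Q^\times$, where $Q>2$, and let $j\mid Q-1$ and $u=\pm1$. Then $\Delta(Q,j,u,s)\le\GL_2(Q)$ is generated by the matrices $\mathrm{diag}(x,y)$ with $x^uy^{-1}\in\langle\omega^j\rangle$ and by $(x,y)\mapsto(\omega^sy,x)$.
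\item $N_q$ is the normalizer of $\Qe$ in $\GL_2(q)$. Inside $N_{17}=\F_{17}^\times\circ\GL_2(3)$, the subgroup $N_{17}^*$ of index $2$ is generated by $\SL_2(3)$ and $\omega t$, where $\omega$ generates the scalars and $t$ is a noncentral involution of $\GL_2(3)$. We write $2O$ for the binary octahedral group, and $2^{1+4}_-.X$ for the subgroups of the normalizer $2^{1+4}_-.\mathsf S_5<\GL_4(3)$.
\item $U(Q)=\{(a,b)\in\F_{Q^2}^2: b+b^Q=a^{Q+1}\}$ is the Sylow $q$-subgroup of $\mathrm{SU}_3(Q)$. The semilinear map $x\mapsto\lambda x^\tau$ acts on it by $(a,b)\mapsto(\lambda a^\tau,\lambda^{Q+1}b^\tau)$. Also, $A(d,\theta)$ is the Suzuki $2$-group on $\F_{2^d}^2$ with product $(a,b)(a',b')=(a+a',b+b'+aa'^\theta)$.
\item A nonabelian $q$-group $F$ is \emph{semi-extraspecial} if $F'=\ZZ(F)$ and every nontrivial character of $F'$ is fully ramified in $F$.
\end{itemize}

\begin{mainthm}\label{A}
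Let $G$ be a finite group with $\OO_p(G)=1$, and let $n\in\{2,3\}$. Then $\nu(G)=n$ if and only if one of the following holds.
\begin{description}
\item[(1)] Either $n=2$ and $(G,p)$ is one of
\[(\mathsf A_5,5),\ (\mathsf S_5,2),\ (\PGL_2(7),2),\ (\mathrm M_{10},2),\ (\Aut(\mathsf A_6),2),\ (\mathrm{P\Gamma L}_2(8),3);\]
or $n=3$ and $(G,p)$ is $(\mathsf A_5,3)$, $(\mathsf S_5,3)$ or $(\PSL_2(7),7)$; or $n=3$, $p=2$ and $G$ is one of
\[\mathsf A_5,\ \PSL_2(7),\ \mathsf S_6,\ \PGL_2(9),\ G_2(2),\ \PSL_3(4).2_1,\ \PSL_3(4).2^2,\ {}^2F_4(2),\]
where $2_1$ is a graph-field automorphism.
\item[(2)] $G$ is a nilpotent $p'$-group. For $n=2$, it is an extraspecial $3$-group, or a $2$-group with $|G'|=2$ and $|\ZZ(G)|=4$. For $n=3$, it is the direct product of $\C_3$ and an extraspecial $2$-group, a semi-extraspecial $2$-group with $|G'|=4$, or a group of order $16$ or $32$ with class $3$ and center of order $2$.
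\item[(3)] $G=V\rtimes H$, where $V$ is an abelian $p'$-group, $H$ acts faithfully on $W=\Irr(V)$, and this action is one of the following.
\begin{description}
\item[(3a)] $H=\Gamma(Q,e,k,s)\neq1$ is irreducible, $\pi/(k,\pi)$ is a power of $p$, and $n=\sum_i(e/t_i)_{p'}$.
\item[(3b)] $H=\Gamma(Q,e,k,s)$, with parameters
\begin{center}\upshape
\begin{tabular}{lll}\toprule
 & $n=2$ & $n=3$\\\midrule
$p=2$ & $(5,2,1,0)$, $(5,2,2,1)$, & $(9,2,1,0)$, $(9,2,2,1)$, $(5,2,2,0)$, $(5,2,4,2)$,\\
 & $(3,4,1,0)$, $(3,4,2,1)$ & $(17,2,3,0)$, $(3,4,2,0)$, $(3,4,4,1)$, $(3,4,8,1)$\\
$p=3$ & & $(2,3,1,0)$, $(4,3,1,0)$, $(4,3,3,1)$, $(7,2,4,1)$\\
$p\ge5$ & $(3,2,2,1)$ & $(2,2,1,0)$\\\bottomrule
\end{tabular}
\end{center}
\item[(3c)] $H=\Delta(Q,j,u,s)$, where $(Q-1)/j$ is a power of $p$, and
\begin{center}\upshape
\begin{tabular}{lll}\toprule
$(j,u,s)$ & $n=2$ & $n=3$\\\midrule
$p=2$ & $(1,1,0)$, $(2,1,1)$ & $(2,1,0)$, $(3,1,0)$, $(4,1,1)$, $(4,-1,2)$\\
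$p>2$ & $(2,1,1)$ & $(1,1,0)$, $(4,1,1)$\\\bottomrule
\end{tabular}
\end{center}
\item[(3d)] $p=2$ and $H$ is a $2$-subgroup of $\GL_4(3)$ with $n$ orbits on $W^\sharp$; or $p=2$, $n=3$ and $H=\OO_2(H)\rtimes\C_3\le\GL_2(q)\wr\C_2$, with $q\in\{5,7\}$, has three orbits on $W^\sharp$, all of length divisible by $3$; or $p=n=3$, $W=\F_4^3$ and $H$ is $\C_3\wr\C_3$ or a nonabelian maximal subgroup of it of exponent $9$.
\item[(3e)] $p=n=2$ and $H$ is $N_5$, $\SL_2(3)<\GL_2(7)$, $2O<\GL_2(7)$, $2^{1+4}_-.(\C_5\rtimes\C_4)$, or $\F_q^\times\circ\SL_2(3)$ with $q\in\{17,23\}$; or $p=2$, $n=3$ and $H$ is $\SL_2(3)$ or $\GL_2(3)$ on $\F_3^2$, $2^{1+4}_-.\mathsf D_{10}$, $N_{17}$, $N_{17}^*$ or $\F_{29}^\times\circ\SL_2(3)$; or $p=n=3$ and $H=\SL_2(3)<\GL_2(5)$.
\item[(3f)] $n=3$, $W=W_1\oplus W_2$ with submodules $W_i$ of order larger than $2$, and $H$ is a $p$-group acting transitively on $W_1^\sharp\times W_2^\sharp$. Thus either $G\cong\mathrm{AGL}_1(p+1)^2$ with $p$ a Mersenne prime, or $p=2$ and each $|W_i|$ is $9$ or a Fermat prime.
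\end{description}
\item[(4)] $n\ne p$ and $G=V\rtimes X$, where $Y=\CC_X(V)$ has order $n$ and is central in $X$, and $V\rtimes(X/Y)$ is one of the doubly transitive groups of Theorem \ref{DN}.
\item[(5)] $G=F\rtimes H$, where $F$ is a nonabelian $q$-group, $H$ is a $q'$-subgroup of $\Aut(F)$, and one of the following holds.
\begin{description}
\item[(5a)] $p>2$, $F=U(Q)$ and $Q+1=(n-1)p^a$. Here $H=\F_{Q^2}^\times$, or $n=3$ and $H=\Gamma(Q,2,2,1)$.
\item[(5b)] $n=3$ and $F=A(d,\theta)$, where $d\ge3$ is odd and $\theta$ generates $\Aut(\F_{2^d})$. The group $H$ is regular on $(F/F')^\sharp$, and $H'$ is a $p$-group.
\item[(5c)] $p=2$, $F$ is extraspecial of order $q^3$ and exponent $q$, and $H\le\GL_2(q)$. For $n=2$, $q$ is a Mersenne prime and $H$ is $\F_{q^2}^\times$ or $\Gamma(q,2,1,0)$. For $n=3$, $H$ is $\Gamma(q,2,2,0)$ or $\Gamma(q,2,2,1)$ with $q$ a Mersenne prime, $\Gamma(q,2,3,0)$ with $q+1=3\cdot2^a$, $\Delta(q,1,1,0)$ with $q$ a Fermat prime, or $\Delta(q,2,1,1)$ with $q>3$ a Fermat prime.
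\item[(5d)] $p=2$, $n=3$, $F$ is semi-extraspecial of exponent $3$ with $|F:F'|=3^4$, and $H$ is a $2$-group with two orbits on $(F/F')^\sharp$ and one on $(F')^\sharp$.
\end{description}
\end{description}
\end{mainthm}

\begin{rmk}
For $n=2$ this list differs from that of \cite[Theorem A]{JZ} in three places.
\begin{description}
\item[(i)] The central extension in (4) need not split. For instance, $\C_3\rtimes\C_4$ with $p\ge5$ is missing there.
\item[(ii)] The groups $F\rtimes(\mathsf Q_{2(q+1)}\times\C_{(q-1)/2})$ listed there have \emph{three} nonlinear characters. Their complement is $\Gamma(q,2,2,1)$, whose determinants are the squares.
\item[(iii)] The Borel subgroup of $\mathrm{SU}_3(8)$ has a center of order $3$, and must be replaced by that of $\mathrm{PGU}_3(8)$.
\end{description}
Our families overlap. In some entries we specify $H$ by its orbits and do not enumerate the conjugacy classes of such subgroups.
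\end{rmk}

We do not obtain an explicit list for $n\ge4$. However, the family (3a) governs the problem for every $n$, unless the total number of Brauer characters is bounded in terms of $n$.

\begin{mainthm}\label{B}
There is an absolute constant $c$ with the following property. Let $\OO_p(G)=1$ and $\nu(G)=n\ge1$. If $m(G)>cn^3$, then either $G$ is nilpotent of class $2$, or
\[G/\Phi(G)=Z\times(V\rtimes H),\]
where $Z$ is an abelian $p'$-group, $H=\Gamma(Q,e,k,s)\ne1$ acts irreducibly on $\Irr(V)$, and $\pi/(k,\pi)$ is a power of $p$. In the latter case $\nu(G/\Phi(G))=|Z|\sum_i(e/t_i)_{p'}$. The exponent $3$ cannot be lowered.
\end{mainthm}

\begin{maincor}\label{C}
Let $\OO_p(G)=1$. Then $G/\mathrm F(G)$ is metacyclic or has a normal abelian $p$-subgroup whose index is bounded in terms of $\nu(G)$ alone.
\end{maincor}

Groups with a given total number of $p$-regular classes have been studied separately. Three classes were treated by Y.~Ninomiya \cite{Ni} and four by G.~Tiedt, and their work overlaps with the part of Theorem \ref{A} where $m(G)=1$. A.~Moret\'o and H.~N.~Nguyen \cite{MN} showed that the solvable radical modulo $\mathrm F(G)$ is metabelian-by-bounded in terms of the number of $p$-regular classes. Corollary \ref{C}, which uses their work, has a stronger conclusion and counts only the nonlinear characters. Our reduction to affine groups of small rank follows the strategy of \cite{DN,JZ}.

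Section 2 contains the tools. Sections 3 and 4 treat solvable and nonsolvable groups with $\nu(G)\le3$, and Section 5 contains the proofs of the main results.

\section{Auxiliary results}

All groups are finite. We put $\ell(G)=\nu(G)+m(G)$, the number of $p$-regular classes. A superscript $\sharp$ removes the identity, the zero vector or the trivial character, and $H_x$ denotes a stabilizer. We use Zsigmondy's theorem freely: if $d\geq2$, then $q^d-1$ has a primitive prime divisor, necessarily $\equiv1\pmod d$, unless $q^d=2^6$, or $d=2$ and $q$ is a Mersenne prime. We also use that if $Q-1$ is a power of $p$ and $Q>2$, then either $Q=p+1$ with $p$ odd, or $p=2$ and $Q$ is $9$ or a Fermat prime.

\subsection{Counting Brauer characters}

\begin{lem}\label{quot}
Let $N\unlhd G$ with $\nu(G/N)\ge1$, and put $t=m(G)/m(G/N)$. Then $\nu(G)\ge t\,\nu(G/N)$, and $\nu(G)-\nu(G/N)$ is at least the number of $G$-orbits on $\IBr(N)^\sharp$. In particular, if $\nu(G)\le3$, $\nu(G/N)=2$ and $N$ is not a $p$-group, then exactly one member of $\IBr(G)$ does not contain $N$ in its kernel, and it is nonlinear.
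\end{lem}
\begin{proof}
The linear Brauer characters $\lambda$ of $G$ have exactly $t$ restrictions to $N$. The products $\lambda\varphi$, with $\varphi\in\IBr(G/N)$ nonlinear, are $\nu(G/N)$ nonlinear characters over $\lambda_N$. This gives the first bound. It also shows that every member of $\IBr(N)$ lies under a nonlinear character, which gives the second. In the last statement these bounds force $t=1$ and $\nu(G)=3$.
\end{proof}

Let $G=N\rtimes H$, where $N$ is a $p'$-group which is abelian or has order prime to $|H|$. Suppose that $H$ fixes no nontrivial linear character of $N$. Every $\theta\in\Irr(N)$ extends to its inertia group, so \cite[Theorem 8.9, Corollary 8.20]{Na} gives
\begin{equation}\label{count}
\nu(G)=\nu(H)+\sum_{\theta\in\Irr(N)^\sharp/H}\ell(H_\theta).
\end{equation}
Note that $\ell(X)=1$ if and only if $X$ is a $p$-group. Also, $\nu(H)=0$ if and only if $H'$ is a $p$-group. In that case $H=P\rtimes A$, with $P$ a $p$-group and $A$ an abelian $p'$-group, and $\ell(X)=|X|_{p'}$ for all $X\le H$.

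\begin{thm}[\cite{DN}]\label{DN}
Let $\OO_p(G)=1$. Then $\nu(G)=1$ if and only if $G$ is an extraspecial $2$-group, or $G=V\rtimes H$ is a doubly transitive affine group with $|V|>2$ such that $H'$ is a $p$-group and one of the following holds:
\begin{description}
\item[(1)] $H$ is regular on $V^\sharp$;
\item[(2)] $p=2$, the stabilizers of nonzero vectors have order $2$, and $H$ is $\Gamma(q,2,1,0)$ with $q$ a Mersenne prime, $\C_4\circ\SL_2(3)<\GL_2(5)$, or $2^{1+4}_-.\C_5$.
\end{description}
\end{thm}

\begin{lem}\label{one}
Let $H\le\GL(W)$ be solvable with $\nu(H)=1$, and suppose that $H_w$ is a $p$-group for all $w\in W^\sharp$. Then either $p>2$ and $H=\OO_p(H)\rtimes\Qe$, or $p=2$ and $H/\OO_2(H)\cong\mathrm{AGL}_1(r)$ for a Fermat prime $r$.
\end{lem}
\begin{proof}
A Hall $p'$-subgroup $A$ of $H$ is a Frobenius complement. Apply Theorem \ref{DN} to $H/\OO_p(H)$. If this group is extraspecial, then $A\cong\Qe$. Otherwise its socle embeds in $A$, so the socle has prime order $r$ and $H/\OO_p(H)\cong\mathrm{AGL}_1(r)$. As $A$ contains no Frobenius group, $r-1$ is a power of $p$.
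\end{proof}

\subsection{Solvable linear groups}

In this subsection $W$ is a vector space of order $q^d$ over $\F_q$.

\begin{thm}[Huppert \cite{Hu}, Foulser {\cite[Theorem 1.1]{Fo}}]\label{HF}
Let $H\le\GL(W)$ be solvable and not semilinear.
\begin{description}
\item[(1)] If $H$ is transitive on $W^\sharp$, then it is one of the following:
\begin{center}\upshape
\begin{tabular}{ll}
$3^2$: $\SL_2(3)$, $\GL_2(3)$; & $5^2$: $\SL_2(3)$, $\C_4\circ\SL_2(3)$, $N_5$;\\
$7^2$: $2O$, $\C_3\times2O$; & $11^2$: $\C_5\times\SL_2(3)$, $\C_5\times\GL_2(3)$;\\
$23^2$: $\C_{11}\times2O$; & $3^4$: $2^{1+4}_-.X$ with $X=\C_5$, $\mathsf D_{10}$, $\C_5\rtimes\C_4$.
\end{tabular}
\end{center}
\item[(2)] If $H$ is primitive with two orbits on $W^\sharp$, then $|W|\in\{2^6,3^4,3^6,7^4\}$, or $d=2$ and $q\in\{7,13,17,19,23,29,31,47\}$.
\end{description}
\end{thm}

The next lemma is the standard structure theory of primitive solvable groups; see \cite[\S\S1--2]{MW}.

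\begin{lem}\label{prim}
Let $H\le\GL(W)$ be solvable, primitive and not semilinear. Let $U$ be a maximal abelian normal subgroup, $C=\CC_H(U)$ and $E=\mathrm F(C)$. Then $U$ spans a field $\F_Q$ with $Q=q^f$, and $|H:C|$ divides $f$. The group $E/U$ has order $\varepsilon^2>1$ and elementary abelian Sylow subgroups. Commutation is a nondegenerate form on $E/U$, with no nontrivial $H$-invariant isotropic subgroup, and $C/E$ acts faithfully and completely reducibly on $E/U$. Each prime divisor of $\varepsilon$ divides $Q-1$, and $\varepsilon$ divides $\dim_{\F_Q}W$.
\end{lem}

\begin{lem}\label{semi}
Let $H=\Gamma(Q,e,k,s)$, $H_0=\langle\omega^k\rangle$ and $b=|H_0|_{p'}$.
\begin{description}
\item[(1)] The orbits of $H$ on $W^\sharp$ correspond to the cycles of $i\mapsto Qi+s$ on $\Z/k$. Their stabilizers are cyclic of order $e/t_i$. Also, $|H'|=\pi/(k,\pi)$.
\item[(2)] $\nu(H)=\sum(e/t)_{p'}$, where $t$ runs over the lengths of the nontrivial cycles of $x\mapsto Qx$ on $\Z/b$.
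\item[(3)] If $H$ is transitive on $W^\sharp$, then $k$ divides $e$ and $\pi$, every prime divisor of $k$ divides $Q-1$, and $4\mid k$ implies $4\mid Q-1$. In particular $\F_Q^\times\le H$.
\end{description}
\end{lem}
\begin{proof}
The $H_0$-orbits on $W^\sharp$ are the classes of exponents of $\omega$ modulo $k$. The group $H/H_0$ is cyclic of order $e$, and $H'=H_0^{Q-1}$. This gives (1), and (2) follows by Clifford theory. In (3), the map $i\mapsto Qi+s$ is a full cycle modulo every divisor $u$ of $k$. If $u$ is a prime or $4$, this forces $Q\equiv1\pmod u$ and $(s,u)=1$. Hence $k\mid s\pi$ gives $k\mid\pi$.
\end{proof}

In particular, every solvable transitive linear group in odd characteristic contains $-1$. The \emph{weight} of a vector in a direct sum is the number of its nonzero components.

\begin{lem}\label{ratio}
Let $H$ act on an abelian group $M$, and let $K\unlhd H$ with $H/K$ abelian.
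\begin{description}
\item[(1)] If $M=M_1\oplus M_2$ with invariant $M_i$, and $w_i\in M_i^\sharp$, then $H$ has at least $|H:H_{w_1}H_{w_2}K|$ orbits of weight $2$.
\item[(2)] Suppose that $H$ permutes the summands of $M=M_1\oplus\dots\oplus M_j$ transitively, with $j\ge2$. Let $H_1$ be the stabilizer of $M_1$, and $w\in M_1^\sharp$. Then $H$ has at least $|H_1K:H_wK|/2$ orbits of weight $2$.
\end{description}
\end{lem}
\begin{proof}
In (1), the image of $gh^{-1}$ in $H/H_{w_1}H_{w_2}K$ depends only on the orbit of $w_1^g+w_2^h$. In (2), the image of $\{gh^{-1},hg^{-1}\}$ in $H/H_wK$ depends only on the orbit of the weight $2$ vector $w^g+w^h$. Fix $h\notin H_1$ and let $g$ run through $H_1$.
\end{proof}

\section{Solvable groups}

We first treat primitive affine groups. By \eqref{count}, the problem is the following.

\begin{hy}\label{hy}
$W$ has order $q^d$ with $q\ne p$, $H$ is a nontrivial solvable irreducible subgroup of $\GL(W)$, and
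\[n:=\nu(H)+\sum_{w\in W^\sharp/H}\ell(H_w)\le3.\]
\end{hy}

\subsection{Semilinear groups}

If $H$ is semilinear with $\nu(H)=0$, then it is as in (3a), by Lemma \ref{semi}(1).

\begin{prop}\label{P1}
Assume Hypothesis \ref{hy}. If $H=\Gamma(Q,e,k,s)$ and $\nu(H)>0$, then $H$ is conjugate to a group in \textup{(3b)}.
\end{prop}
\begin{proof}
We use Lemma \ref{semi} throughout.

\textbf{Case 1.} $H$ is transitive on $W^\sharp$.

Put $z=(Q-1)_{p'}$ and $D=(\pi/k)_{p'}>1$, so that $b=zD$. Multiplication by $Q$ on $\Z/b$ has $z$ fixed points and at most two nontrivial cycles. Also, $(e/k)_{p'}\le3-\nu(H)$.

Suppose first that $p$ is odd, $Q\equiv3\pmod4$ and $e$ is even. Then $8\mid Q^e-1$ and $4\nmid k$, so $4\mid b$. There are at least three nontrivial cycles on $\Z/8$, and also on $\Z/4u$ for any odd prime $u\nmid Q$. Hence $b=4$ and $(Q^e-1)_{p'}=8$. One of $Q^{e/2}\pm1$ is prime to $p$, so it is $2$ or $4$. Thus $(Q,e,k,s)=(3,2,2,1)$.

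In all other cases we show that $z=1$. For each prime $u\mid z$ we now have $\pi_u=e_u$, so $D_u=(e/k)_u$. If $(z,D)>1$, it follows that $(e/k)_{p'}=2$, $\nu(H)=1$, $4\mid z$ and $D_2=2$. But then the $2$-part of $\Z/b$ contains two nontrivial cycles. So $\Z/b=\Z/z\times\Z/D$, and $\nu(H)$ is at least $z$ times the number of nonzero cycles on $\Z/D$. If $z=2$, there is just one such cycle. Its length $D-1$ is even, so $e$ is even and we are in the case already treated.

Thus $Q-1$ and $k$ are powers of $p$. Moreover $e_{p'}\le2$ and $b=\pi_{p'}\le2e+1$.

Let $p=2$. If $4\mid e$, then $(Q^{e/2}+1)/2$ divides $b$, which forces $(Q,e)=(3,4)$. If $e=2$, then $b\in\{3,5\}$ and $Q\in\{5,9\}$. In all these cases $k\le2$.

Let $p>2$, so that $Q\in\{2,p+1\}$. Then $\pi_p=e_p$ if $Q=p+1$, $\pi_p=3e_p$ if $(Q,p)=(2,3)$ and $e$ is even, and $\pi_p=1$ otherwise. The bound on $b$ leaves $(Q,e)=(2,2)$, $(2,3)$, $(2,6)$, $(4,2)$, $(4,3)$. The pairs $(2,6)$ and $(4,2)$ give $n\geq4$. The others give the transitive groups in (3b).

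\textbf{Case 2.} $H$ has two orbits on $W^\sharp$.

Here $\nu(H)=1$ and the stabilizers are $p$-groups, so Lemma \ref{one} applies. Also $k=t_1+t_2\le2e$.

If $p>2$, then $b=4$, $Q\equiv3\pmod4$ and $e_{p'}=2$. Suppose that $p\mid e$. The odd number $(Q^e-1)/(Q^{e/p}-1)$ has $p$-part at most $p$, and its $p'$-part divides $k$. This gives $3^{2e/3}<2ep\le e^2$, which is false for $e\ge6$. So $e=2$, $k=4$ and $Q^2-1=16p^a$. As $p$ divides at most one of $Q\pm1$, we get $Q=7$ and $p=3$. Both cycles have length $2$, so $s$ is odd.

If $p=2$, then $b=r$, $e$ is a power of $2$, and $Q$ has order $r-1$ modulo $r$. Hence $(Q^e-1)_{2'}=rk_{2'}\le(e+1)^2$. If $4\mid e$, this forces $(Q,e)=(3,4)$ and $k\in\{2,4,8\}$. If $e=2$, then $r=3$, $Q\equiv2\pmod 3$ and $(Q^2-1)_{2'}\in\{3,9\}$. So either $Q=5$ and $k\in\{2,4\}$, or $Q=17$ and $k=3$. Conjugation by $\omega$ changes $s$ by $Q-1$. Up to this change, the requirement of two cycles determines $s$ as in (3b).
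\end{proof}

\subsection{Imprimitive groups}

\begin{prop}\label{P2}
Assume Hypothesis \ref{hy}. If $H$ is imprimitive, then it is as in \textup{(3c)} or \textup{(3d)}.
\end{prop}
\begin{proof}
Let $H$ permute the summands of $W=W_1\oplus\dots\oplus W_j$, and put $Q=|W_1|$. Then $Q>2$ by irreducibility, and $j\le3$ since weights are invariant.

If $j=3$, the orbits have lengths $3(Q-1)$, $3(Q-1)^2$ and $(Q-1)^3$, and the stabilizers are $p$-groups. The three lengths therefore have the same $p'$-part $|H|_{p'}$. So $p=3$, $Q=4$, and $H$ is a subgroup of $\C_3\wr\C_3$ of order at least $27$. The maximal subgroup of exponent $3$ outside the base group is intransitive on vectors of weight $3$. The remaining groups are those in (3d).

Let $j=2$. Let $N$ be the stabilizer of $W_1$, and let $T$ be the group it induces on $W_1$. Then $T$ is transitive on $W_1^\sharp$, since otherwise there would be five orbits. If $\nu(H)>0$, there are only two orbits, of lengths $2(Q-1)$ and $(Q-1)^2$, and the stabilizers are $p$-groups. Then $|H|_{p'}\in\{1,4\}$, contrary to Lemma \ref{one}. So $H=P\rtimes A$ with $A$ abelian.

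Put $r=(Q-1)_{p'}$. By Lemma \ref{ratio}(2) with $K=P$, there are at least $r/2$ orbits of weight $2$, so $r\le4$. Let $w\in W_1^\sharp$, and suppose that $|H_w|_{p'}=2$. Then there is a single orbit of weight $2$, and its stabilizer is a $p$-group. So $r\le2$ and $4r=|A|=r^2$, which is absurd. Hence $H_w$ is a $p$-group.

Suppose that $T$ is nonabelian. If $p>2$, then $T$ is regular by Theorem \ref{DN}. It is thus a Frobenius complement of order $rp^a$ with a normal Sylow $p$-subgroup. This forces $r=4$ and $T$ dicyclic. But then $\dim W_1$ is even, so $8\mid Q-1$, a contradiction. Hence $p=2$, $Q$ is not a prime, and $Q-1$ is $2^a$ or $3\cdot2^a$. So $Q\in\{9,25,49\}$ and $|A|=r$. When $r=3$ there are three orbits. Thus (3d) holds.

Finally let $T=\F_Q^\times$. Identify $W_2$ with $W_1$ by an element $g\in H-N$, so that $g$ is $(x,y)\mapsto(\omega^sy,x)$. Let $j$ now denote the index of $N$ in $T\times T$. By Goursat's lemma, $N$ is defined by $x^uy^{-1}\in\langle\omega^j\rangle$, where $u^2\equiv1\pmod j$. The $N$-orbits of weight $2$ are indexed by $\Z/j$, and $g$ permutes them by the involution $i\mapsto u(s-i)$. There are at most two cycles. So $j\le4$, $u=\pm1$ and $H=\Delta(Q,j,u,s)$. For $u=1$, conjugation changes $s$ by $2$. This leaves the six triples $(j,u,s)$ in (3c).

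A vector of weight $1$ has a stabilizer of order $(Q-1)/j$. The order of $H'$ is $(Q-1)/j$ if $u=1$, and $(Q-1)/2$ for the triple $(4,-1,2)$. The stabilizers in weight $2$ have order $2$ over a fixed point of the involution, and are trivial otherwise. The table in (3c) follows.
\end{proof}

\subsection{The remaining primitive groups}

\begin{prop}\label{P3}
Assume Hypothesis \ref{hy} with $n\ge2$. If $H$ is primitive and not semilinear, then it is as in \textup{(3e)}.
\end{prop}
\begin{proof}
\textbf{Case 1.} $H$ is transitive on $W^\sharp$.

For $p=2$, the groups of Theorem \ref{HF}(1) give, in the order listed,
\[n=3,3;\quad 1,1,2;\quad 2,6;\quad 1,6;\quad 12;\quad 1,3,2.\]
Let $p>2$. As $-1\in H'$, we have $\nu(H)>\nu(H/\langle-1\rangle)$. The latter is at least $2$ unless $H/\OO_p(H)\cong\SL_2(3)$. Now $\nu(\SL_2(3))$ is $2$ for $p=3$ and $4$ for $p\ge5$. Only $\SL_2(3)<\GL_2(5)$ with $p=3$ remains.

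From now on we use the notation of Lemma \ref{prim}.

\textbf{Case 2.} $\nu(H)=0$ and all stabilizers are $p$-groups.

Here $H=P\rtimes A$, and $A$ is semiregular on $W^\sharp$. So $A$ is cyclic of order prime to $q$. Also, $\varepsilon$ is a power of $p$ and $C/E$ is a section of $A$, so $|C:E|<\varepsilon^2$. From $|W|-1\le3|H|$ we obtain
\begin{equation}\label{ineq}
\frac{Q^\varepsilon-1}{Q-1}\le\frac{|W|-1}{Q-1}\le3f\varepsilon^2|C:E|.
\end{equation}
For $\varepsilon\ge5$ this leaves only $(\varepsilon,Q)=(8,3)$. There $C/E$ is a cyclic subgroup of $\mathrm{Sp}_6(2)$ of order prime to $6$. So $|C:E|\le7$, and \eqref{ineq} fails.

If $\varepsilon=4$, then $|C:E|\in\{1,3,5\}$, and \eqref{ineq} gives $Q\le5$. For $Q=5$ we have $|C:E|\le3$, and \eqref{ineq} fails. For $Q=3$ we get $H=2^{1+4}_-.\C_5$, which has $n=1$.

If $\varepsilon=3$, then $H$ is irreducible on $E/U$. So $4\mid|A|$ and $q$ is odd. As $|C:E|\le4$, \eqref{ineq} gives $|W|=7^3$. But $4\nmid7^3-1$.

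Let $\varepsilon=2$. Then $H$ induces $\C_3$ on $E/U$, so $q\ge5$. By \eqref{ineq}, $|W|=Q^2$, and $Q$ is $25$, $49$ or a prime at most $31$. For $Q=25$ or $49$ we have $|A|_3=3$, so $U$ is a $2$-group. Then $|H|\le192$ or $384$ respectively, which is too small. Hence $Q=q$ and $H/U\cong\mathsf A_4$.

If $q\equiv1\pmod3$, then $|H|_3$ divides $q-1$, so $|U|\le(q-1)/3$. There are then at least $(q+1)/4$ orbits. Thus $q=7$ and $H=\SL_2(3)$, with $n=2$.

If $q\equiv2\pmod3$, then $H=U\circ\SL_2(3)$. The orbits of $\mathsf A_4$ on the projective line are regular, except for one of length $6$ when $q\equiv1\pmod4$. Over a regular orbit lie $|\F_q^\times:U|$ orbits of vectors, and over the exceptional one lie $|\F_q^\times:U\langle\sqrt{-1}\rangle|$. So $n\in\{2,3\}$ exactly when $U=\F_q^\times$ and $q\in\{17,23,29\}$.

\textbf{Case 3.} The remaining case. Here $H$ has two orbits, and $|W|$ is as in Theorem \ref{HF}(2). Either $\nu(H)=0$ and some stabilizer has $p'$-part $2$, or Lemma \ref{one} applies.

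Let $p>2$. Then $H=P\rtimes A$, where $A$ is abelian or $\Qe$. If $\varepsilon$ were even, then $H=P\times\Qe$ would fix an isotropic subgroup of $E/U$. So $\varepsilon$ is odd, which forces $|W|=2^6$ and $\varepsilon=p=3$. In characteristic $2$ the group $\Qe$ is not semiregular, so $A$ is abelian. The orbit lengths $3^i|A|$ and $3^j|A|/2$ add up to $63$, so $|A|_2=2$. But then $H$ is reducible on $E/U$, a contradiction.

Let $p=2$. Then $H/\OO_2(H)\cong\mathrm{AGL}_1(r)$ and $|W|-1=r(2^i+2^j)$. This excludes $3^6$, $7^4$ and $13^2$. If $|W|=3^4$, then $r=5$ and $\varepsilon=4$, so $H$ contains the transitive group $2^{1+4}_-.\C_5$. Hence $d=2$, $H/U\cong\mathsf S_4$, and $U$ is a $2$-group. Now $q^2-1\le2|H|\le48(q-1)_2$ leaves $q=7$ or $17$. For $q=7$ we get the transitive group $2O$.

For $q=17$, the group $\mathsf S_4$ has orbits of lengths $6$ and $12$ on the projective line. So $H$ must have orbits of lengths $96$ and $192$, and $|U|\ge8$. This leaves $N_{17}$, $N_{17}^*$ and $\C_8\circ\GL_2(3)$. The last group has order $192$ and contains reflections, which fix vectors over the orbit of length $12$. So it has no orbit of length $192$. In the first two groups the stabilizer of each line induces all of $\F_{17}^\times$ on it, and they have $n=3$.
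\end{proof}

\subsection{Nilpotent groups}

\begin{lem}\label{class3}
Let $G$ be a group of prime power order and class $3$, with $\gamma_3(G)$ of prime order. Put $N=G'\cap\ZZ(G)$. Then $G/N$ has an abelian subgroup of index $|G':N|$.
\end{lem}
\begin{proof}
Let $C=\CC_G(G')$. Commutation is a nondegenerate pairing $G/C\times G'/N\to\gamma_3(G)$, so $|G:C|=|G':N|$. The three subgroups lemma gives $C'\le N$.
\end{proof}

\begin{prop}\label{P4}
A nilpotent $p'$-group $G$ has $\nu(G)=n\in\{2,3\}$ if and only if it is as in \textup{(2)}.
\end{prop}
\begin{proof}
If $|G'|=r$ is a prime, then all nonlinear characters are fully ramified over $\ZZ(G)$, so $\nu(G)=|\ZZ(G)|(r-1)/r$. This gives the groups in (2) with $|G'|$ prime.

Otherwise, let $\nu(G)\le3$ and take $N\unlhd G$ of prime index $r$ in $G'$. By Lemma \ref{quot}, $\nu(G/N)\le2$. So $G$ is an $r$-group with $r\le3$. If $r=3$, then $\nu(G/N)=2$ and $\Irr(N)^\sharp$ has at least two orbits, which is impossible. Thus $r=2$. We show that $|G'|=4$ implies $\nu(G)=3$; by Lemma \ref{quot} this also excludes $|G'|>4$.

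If $G$ has class $2$, then each of the three nontrivial characters of $G'$ lies under exactly one character. So $G$ is semi-extraspecial. If $G$ has class $3$, then Lemma \ref{class3} gives $|G/N|=4|\ZZ(G/N)|\le16$. The groups of order $16$ and class $3$ have $\nu=3$. If $|G|=32$, then $\nu(G/N)=2$, so the nontrivial character of $N$ is fully ramified and $\ZZ(G)=N$.

Conversely, let $G$ have order $32$, class $3$ and center of order $2$. It has no abelian subgroup of index $2$, since otherwise $|G|=2|G'||\ZZ(G)|=16$. So it has a unique faithful irreducible character, of degree $4$, and $\nu(G)=3$.
\end{proof}

\subsection{Solvable groups that are not nilpotent}

We use Beisiegel's bound $|F'|^2\le|F:F'|$ for semi-extraspecial groups $F$ \cite{Be}. We also use the following consequence of Glauberman's lemma \cite[Theorem 13.28]{Is}.
\begin{quote}
$(*)$ Let $F\unlhd G$ be nilpotent, let $N\le\ZZ(F)$ be normal in $G$, and suppose that $(|G:F|,|F:N|)=1$. If $G_\mu$ is transitive on $\Irr(F|\mu)$ for some $\mu\in\Irr(N)$, then $\mu$ is fully ramified in $F$.
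\end{quote}

\begin{prop}\label{P5}
Let $G$ be solvable and not nilpotent, with $\OO_p(G)=1$ and $\nu(G)\in\{2,3\}$. Put $F=\mathrm F(G)$. Then either \textup{(3)} or \textup{(4)} holds, or $G=F\rtimes H$, where $F$ is a nonabelian $q$-group, $q\nmid|H|$, and $F/F'$ is a faithful irreducible $H$-module.
\end{prop}
\begin{proof}
By Gasch\"utz's theorem, $G/\Phi(G)=Z\times(V\rtimes H)$. Here $Z$ is central, $H\cong G/F$, and $V\neq1$ is a faithful $H$-module which is a sum of nontrivial irreducible modules. Let $M$ be the preimage of $Z$ in $G$. Put $W=\Irr(V)$ and $n_0=\nu(V\rtimes H)$.

If $W=W_1\oplus W_2$ is reducible, then $H$ has at least three orbits on $W^\sharp$. So $n_0=3$, $M=1$, and all stabilizers are $p$-groups. The orbit lengths $a$, $b$, $ab$ all have $p'$-part $|H|_{p'}$, so $H$ is a $p$-group and (3f) holds.

Let $V$ be irreducible of order $q^d$. If $M=1$, then (3) holds by Propositions \ref{P1}--\ref{P3}. So assume that $M\ne1$. Then $n_0\le2$.

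\textbf{Case 1.} $n_0=2$.

By Lemma \ref{quot}, exactly one irreducible Brauer character of $G$ is nontrivial on $M$. So $M$ is minimal normal in $G$, hence central in $F$, and $\Irr(F|M)$ is a single orbit. If $q\nmid|H|$, then $(*)$ shows that $F$ is nonabelian with $F'=M$, and we are done.

Suppose that $q\mid|H|$. Then $q$ divides some $|H_w|$. As $n_0=2$, the group $H$ is transitive, $\nu(H)=0$, $q=2$ and $|H|_2=2$. By Theorem \ref{HF}(1), $H$ is semilinear, so $d$ is even. For $\mu\in\Irr(M)^\sharp$, the size of $\Irr(F|\mu)$ is therefore a power of $4$, and it divides $|H|$. So $\Irr(F|\mu)=\{\theta\}$, $F$ is a $2$-group, and $|H_\theta|_2=2$. But then $\theta$ extends to $G_\theta$ and lies under $\ell(H_\theta)\ge2$ characters, a contradiction.

\textbf{Case 2.} $n_0=1$.

By Theorem \ref{DN}, $H=P\rtimes A$ with $A$ cyclic, and $q\nmid|H|$. For a prime $r\ne p$, let $X_r$ be the Sylow $r$-subgroup of $F/F'$, and let $L_r$ be the normal $r$-complement of $H$. Then $X_r=\CC_{X_r}(L_r)\times[X_r,L_r]$. By the Frattini argument, $G/F'$ splits over $[X_r,L_r]$. So every irreducible quotient of $[X_r,L_r]$ is a noncentral complemented chief factor, and hence is the quotient $V$ of $F$.

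Thus $[X_r,L_r]=1$ for $r\ne q$, and $[X_q,H]$ is homocyclic with Frattini quotient $V$. If its exponent exceeded $q$, it would have $q^d(q^d-1)$ characters of order $q^2$. By Theorem \ref{DN} these would form at least three orbits, in addition to $W^\sharp$. Hence
\[F/F'=V\times Y,\qquad G/F'=V\rtimes X,\qquad X/Y\cong H,\]
where $L_r$ centralizes the Sylow $r$-subgroup of $Y$ for every $r$.

In particular $P$ centralizes $Y$, so $\ell(X_w)=|Y|$ for $w\in W^\sharp$. Therefore $|Y|\le3$, and $Y$ is central in $X$. As $A$ is cyclic, $\nu(X)=0$ and $\nu(G/F')=|Y|$. If $F'=1$, then (4) holds. If $Y=1$, then the last alternative holds.

Suppose that $F'\neq1$ and $Y\ne1$. Then $|Y|=2$. By Lemma \ref{quot}, $F'$ is minimal normal and $\Irr(F|F')$ is a single orbit. If $q$ were odd, $F$ would have a central direct factor of order $2$, giving two orbits. So $F$ is a $2$-group and $G=F\rtimes H$. By $(*)$, $F$ is semi-extraspecial. Take $y\in\CC_F(H)-F'$. The map $x\mapsto[x,y]$ induces a nonzero $H$-homomorphism $V\to F'$. Hence $|V|^2\le|F'|^2\le2|V|$, contrary to $|V|>2$.
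\end{proof}

\begin{prop}\label{P6}
In the last case of Proposition \ref{P5}, $G$ is as in \textup{(5)}.
\end{prop}
\begin{proof}
Put $V=F/F'$, of order $q^d$. By \eqref{count}, $\nu(G)=n_0+n_1$. Here $n_0=\nu(V\rtimes H)$, and $n_1=\sum\ell(H_\theta)$ is the sum over the orbits of nonlinear $\theta\in\Irr(F)$. As the action is coprime, $V$ and $\Irr(V)$ are isomorphic $H$-sets. So the previous subsections apply to $V$. Also, $G$ is determined by $F$ and the image of $H$ in $\GL(V)$, because the kernel of $\Aut(F)\to\GL(V)$ is a $q$-group.

In Steps 1--3 we assume that $F'$ is minimal normal in $G$, of order $q^f$. For $\mu\in\Irr(F')^\sharp$, let $R_\mu<V$ be the radical of the form $\mu([x,y])$. By Glauberman's lemma, $\Irr(F|\mu)$ and $R_\mu$ are isomorphic $H_\mu$-sets.

\textbf{Step 1.} If some $R_\mu$ is nonzero, then (5b) holds.

In this case $n_1=2$ and $n_0=1$. Moreover $H$ is transitive on $\Irr(F')^\sharp$, and $H_\mu$ is a $p$-group which is transitive on $R_\mu^\sharp$. Clearly $d\ge3$. If $H=2^{1+4}_-.\C_5$, then $|R_\mu|=9$, so $3^f-1=|H:H_\mu|$ is a multiple of $5$ not exceeding $20$. This is impossible, so $H$ is regular on $V^\sharp$ by Theorem \ref{DN}.

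Writing $|R_\mu|=q^r$, we get $q^d-1=(q^f-1)(q^r-1)$. Reduction modulo $q$ gives $q=2$. Reduction modulo $4$ then gives $r=1$ and $f=d$, and so $d$ is odd.

The group $H$ and the central automorphisms together have three orbits on $F$. By \cite[Theorem 1.2]{BG}, which builds on \cite{Do}, a nonabelian $2$-group with three automorphism orbits and $|F|=|F'|^2$ is some $A(d,\theta)$. In this group, the radical of the form $\mathrm{Tr}(c(ab^\theta+a^\theta b))$, with $c\ne0$, consists of those $a$ for which $ca^{1+\theta}$ is fixed by $\theta$. Since $a\mapsto a^{1+\theta}$ is a bijection, $|R_\mu|$ is the order of the fixed field of $\theta$. So $\theta$ generates $\Aut(\F_{2^d})$.

In Steps 2 and 3 we assume that all $R_\mu$ vanish. Then $F$ is semi-extraspecial, $d$ is even, $f\le d/2$, and $n_1=\sum_\mu\ell(H_\mu)$. If $q$ is odd, the $q$-th power map is an $H$-homomorphism $V\to F'$. It is trivial because $f<d$, so $F$ has exponent $q$.

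\textbf{Step 2.} If $p>2$, then (5a) holds.

If $q=2$, then $|H|$ is odd. A group $X$ of odd order has $\ell(X)$ odd and $\nu(X)$ even. Hence $n_0$ and $n_1$ are odd, and both equal $1$.

If $q$ is odd, then $-1\in H$. This is known when $H$ is transitive on $V^\sharp$. Otherwise $n_0=2$ and $n_1=1$. Then $|H|$ is even and the vector stabilizers are $p$-groups, so an involution of $H$ is $-1$. As $-1$ centralizes $F'$, we get $n_1=2$ and $n_0=1$.

In both cases $H$ is regular on $V^\sharp$ and transitive on $\Irr(F')^\sharp$, and
\[|H_\mu|=\frac{q^d-1}{q^f-1}=(n-1)p^a,\qquad n=\nu(G).\]
By Zsigmondy's theorem, either $p$ is a primitive prime divisor of $q^d-1$, or $(q^d,f,p)=(2^6,3,3)$. So the normal Sylow $p$-subgroup $P$ of $H$ is cyclic and irreducible on $V$, and it centralizes $F'$. Since $P$ preserves a symplectic form, $|P|$ divides $q^{d/2}+1$. Hence $q^{d/2}-1\le2(q^f-1)$, and $d=2f$.

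Put $Q=q^f$ and identify $V$ with $\F_{Q^2}$. A count of eigenvalues shows that the $P$-invariant alternating forms on $V$ (quadratic forms, if $q=2$) make up a space of dimension $f$ over $\F_q$. The commutator map of $F$ (the squaring map, if $q=2$) therefore realizes all of them. The same is true of $U(Q)$, so $F\cong U(Q)$.

As $H$ normalizes $P$, it is a regular semilinear group $\Gamma(Q_0,e,e,s)$ with $Q_0^e=Q^2$. Now $|H'|\le|P|\le Q+1$ gives $Q_0^{e/2}-1\le e(Q_0-1)$. By Lemma \ref{semi}(3), this leaves $e=1$, or $e=2$ with $Q$ odd, or $(Q_0,e)=(4,3)$. In the last case $|H'|=7$ while $p=3$. So (5a) holds.

\textbf{Step 3.} If $p=2$, then (5c) or (5d) holds.

Every $H_\mu$ is a $2$-group. This is clear if $n_1=1$. If $n_1=2$, then $\nu(H)=0$, so $\ell(H_\mu)$ is odd.

Let $d=2$. Then $F$ is extraspecial, $H\cap\SL_2(q)$ is a $2$-group, and
\begin{equation}\label{det}
\nu(G)=n_0+|\F_q^\times:\det H|.
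\end{equation}
In particular $\nu(H)=0$. The two-dimensional groups in Theorem \ref{HF}(1) and in (3e) contain $\SL_2(3)$. So $H$ is semilinear or as in (3c), with $n_0\le2$.

If $H=\langle\omega^k\rangle$, then $q$ is a Mersenne prime and $\nu(G)=2k$, so $k=1$. Let $H=\Gamma(q,2,k,s)$. There are at most two cycles, and $(q+1)/(k,q+1)$ is a power of $2$. So either $q$ is a Mersenne prime and $(k,s)$ is $(1,0)$, $(2,0)$, $(2,1)$ or $(4,1)$, or $q+1=3\cdot2^a$ and $(k,s)=(3,0)$. We have $\det H=\langle\zeta^k,-\zeta^s\rangle$, where $\zeta=\omega^{q+1}$. So \eqref{det} gives $\nu(G)=2,3,3,4,3$, respectively.

In (3c), $q$ is a Fermat prime and $H$ is $\Delta(q,1,1,0)$ or $\Delta(q,2,1,1)$. The determinant is onto except for $\Delta(3,2,1,1)$. Thus (5c) holds.

Let $d\ge4$, and let $u$ be a primitive prime divisor of $q^d-1$. Since $|H|_{2'}$ divides $q^f-1$, we have $u\nmid|H|$. So $H$ has two orbits on $V^\sharp$, $\nu(H)=0$ and $n_1=1$. By Propositions \ref{P2} and \ref{P3}, either $|V|=3^4$ or $H=\Gamma(Q,e,k,s)$.

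In the latter case $u\mid k$, so $e>1$. Modulo $u$, the map $i\mapsto Qi+s$ has one fixed point and $(u-1)/e$ cycles of length $e$. Hence $u=e+1$, $e=d$ and $k=u$. The stabilizer over the fixed point has order $d$, so $d$ is a power of $2$. As $\pi/u$ is a power of $2$, the odd number $(q^{d/2}+1)/2$ divides $d+1$. So again $|V|=3^4$. Now $|H|_{2'}$ divides $3^f-1\in\{2,8\}$, and (5d) holds.

\textbf{Step 4.} $F'$ is minimal normal in $G$.

Otherwise, let $F'/N$ be a chief factor with $N\ne1$. Then $\nu(G/N)=2$. By Lemma \ref{quot}, $N$ is minimal normal, hence central in $F$, and $\Irr(F|N)$ is a single orbit. By $(*)$, each nontrivial character of $N$ is fully ramified in $F$. So $|F:N|$ is a square, and $xN\subseteq x^F$ for all $x\in F-N$.

By Steps 1--3, $F/N$ has order $q^3$ or is $U(Q)$. The first case is impossible. In the second, $F$ has class $3$, and $P$ centralizes $F'/N$ and is irreducible on $V$. Take $x\in\CC_{F'}(P)-N$. Then $y\mapsto[x,y]$ induces a surjective $P$-homomorphism $V\to N$, so $|N|=Q^2$. For $y\in F-F'$ the class $y^F$ is $yF'$, so $|\CC_F(y)|=Q^2$. This contradicts $\CC_F(y)\ge\langle y,N\rangle$.
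\end{proof}

\section{Nonsolvable groups}

We use the classification of the simple groups whose order has at most four prime divisors \cite{HL,BCM}. In Atlas notation, those with three prime divisors are groups $\mathrm L_2(x)$ and $\mathrm L_3(3)$, $\mathrm U_3(3)$, $\mathrm U_4(2)$. Those with four are groups $\mathrm L_2(x)$ and the following.
\begin{description}
\item[(a)] $\mathsf A_7$, $\mathrm M_{11}$, $\mathrm M_{12}$, $\mathrm L_3(4)$, $\mathrm L_3(5)$, $\mathrm L_3(7)$, $\mathrm U_3(5)$, $\mathrm U_3(7)$, $\mathrm{Sz}(8)$, ${}^2F_4(2)'$.
\item[(b)] $\mathsf A_8$, $\mathsf A_9$, $\mathsf A_{10}$, $\mathrm J_2$, $\mathrm L_3(8)$, $\mathrm L_3(17)$, $\mathrm L_4(3)$, $\mathrm S_4(4)$, $\mathrm S_4(5)$, $\mathrm S_4(7)$, $\mathrm S_4(9)$, $\mathrm S_6(2)$, $\mathrm O_8^+(2)$, $G_2(3)$, $\mathrm U_3(4)$, $\mathrm U_3(8)$, $\mathrm U_3(9)$, $\mathrm U_4(3)$, $\mathrm U_5(2)$, $\mathrm{Sz}(32)$, ${}^3D_4(2)$.
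\end{description}

\begin{thm}\label{P7}
Let $G$ be nonsolvable with $\OO_p(G)=1$. Then $\nu(G)\le3$ if and only if $G$ is as in \textup{(1)}.
\end{thm}
\begin{proof}
Let $\nu(G)\le3$, and let $N\unlhd G$ be maximal such that $G/N$ is nonsolvable. The socle of $G/N$ is $S^t$, with $S$ nonabelian simple. By Brauer's permutation lemma, $G$ has at most three orbits on the nontrivial $p$-regular classes of $S^t$. Since $|S|$ has two prime divisors other than $p$, we get $t=1$. Moreover $|S|$ has at most four prime divisors. If it has four, then $p$ is one of them and all nontrivial $p$-regular elements of $S$ have prime order.

The groups in (a) and (b) contain elements of order $4$, so for them $p=2$. Each group in (b) also has an element of order $9$, $15$ or $25$, and is excluded. Let $S=\mathrm L_2(x)$, where $x$ is the $f$-th power of a prime. One of the cyclic subgroups of order $(x\pm1)/(2,x-1)$, say $T$, is a $p'$-group. The set $T^\sharp$ meets at least $(|T|-1)/2f$ orbits of $\Aut(S)$. This leaves $x\le13$ and $x\in\{16,25,27,32\}$.

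Among the remaining groups, the Atlas \cite{At} shows that at most three $\Aut(S)$-orbits occur only in these cases: $S=\mathsf A_5$; $S\in\{\mathrm L_2(7),\mathsf A_6,\mathrm L_2(8)\}$ with $p\mid|S|$; and $S\in\{\mathrm U_3(3),\mathrm L_3(4),\mathrm{Sz}(8),{}^2F_4(2)'\}$ with $p=2$. Counting the $p$-regular classes of the almost simple groups with these socles gives exactly the list (1).

It remains to prove that $N=1$. Suppose not. Then $\nu(G/N)=2$. In all six cases, the $p$-regular classes of $G/N$ have elements of orders $1$, $r$ and $s$, for distinct primes $r$ and $s$. By Lemma \ref{quot}, $\ell(G)=4$. So $N$ contains a single nontrivial $p$-regular class of $G$, and $N$ is solvable by Burnside's theorem. Hence $N$ contains an elementary abelian $q$-group $V\unlhd G$ such that $N/V$ is a $p$-group and $G$ is transitive on $V^\sharp$.

Let $x\in G-V$ be $p$-regular, with image $\bar x$ in $G/V$. Then all elements of $xV$ are conjugate in $G$. So $\CC_{G/V}(\bar x)/\langle\bar x\rangle$ is transitive on the $|\CC_V(x)|$ orbits of $V$ on $xV$. If $\bar x$ has order different from $q$, it follows that $\CC_V(x)=1$. In particular $\CC_G(V)\le N$, and $S$ is involved in $\GL(V)$.

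If $q\in\{r,s\}$, take $\bar x$ of order $q$. Then $|V|\le|\CC_V(x)|^q\le(|G/N|_q/q)^q$. This leaves $|V|\le2^2$ with $S=\mathsf A_5$, $|V|\le3^3$ with $S=\mathsf A_6$, and $|V|\le2^4$ with $S=\mathrm L_2(8)$. In none of these cases is $S$ involved in $\GL(V)$.

So $q\nmid|G/V|$, and the Sylow $r$- and $s$-subgroups act semiregularly on $V^\sharp$. They are cyclic or quaternion, so $p=2$ and $G/N$ is $\mathsf S_5$ or $\PGL_2(7)$. Thus $q\ge5$ and $(|V|-1)_{2'}\in\{15,21\}$, which forces $|V|\le q^2$. But a nonsolvable $q'$-subgroup of $\GL_2(q)$ has projective image $\mathsf A_5$. It cannot have $G/N$ as a quotient.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{A}]
Theorem \ref{P7} and Proposition \ref{P4} deal with nonsolvable and nilpotent groups in both directions. For the other groups, the necessity of (3)--(5) is given by Propositions \ref{P5} and \ref{P6}.

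For sufficiency we apply \eqref{count}. In (3a) and (3b) its terms are given by Lemma \ref{semi}. In (3c) and (3e) they were computed in Propositions \ref{P2} and \ref{P3}. In (3d) and (3f) we have $\nu(H)=0$, and there are $n$ orbits whose stabilizers are $p$-groups. In (4) we have $\nu(X)=0$, and there is one orbit, with $\ell(X_w)=n$.

For (5), use the notation of Proposition \ref{P6}. In (5a), $n_0=1$ and $H$ is transitive on $\Irr(F')^\sharp$ with stabilizers of order $Q+1$, so $n_1=n-1$. In (5b), squaring is an $H$-equivariant bijection $F/F'\to F'$, so $H$ is regular on $\Irr(F')^\sharp$. As $|R_\mu|=2$, we get $(n_0,n_1)=(1,2)$. In (5c) we use \eqref{det}, and in (5d) we have $(n_0,n_1)=(2,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{quot}, the ratio $m/\nu^3$ does not decrease on passing to a quotient with $\nu\ge1$. So it suffices to bound this ratio in a suitable quotient whenever the conclusion fails. In each step, $m$ and $n$ refer to that quotient, and the $c_i$ are absolute constants.

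\textbf{Step 1.} $G$ is solvable.

Otherwise we may assume that $N=S_1\times\dots\times S_t$ is a nonabelian minimal normal subgroup, with $S_i\cong S$. Counting orbits on $\IBr(N)^\sharp$ gives $t\le n$ and $\ell(S)-1\le n|\Out(S)|$. If $S$ is of Lie type over $\F_x$ and its algebraic group has rank $r$, then $\ell(S)>x^r/17r^2$ by \cite[Theorem 1.4]{HM}. Hence $|\Out(S)|^2\le c_1\ell(S)$ for every $S$, and so $|\Out(S)|\le c_2n$.

Let $C=\CC_G(S_1)$ and $\theta_1\in\IBr(S_1)^\sharp$. Let $T$ be the inertia group of $\theta=\theta_1\times1\times\dots\times1$, so that $S_1C\le T\le\mathrm N_G(S_1)$. As $|G:S_1C|\le t|\Out(S)|$, the linear Brauer characters of $G$ have at least $m/(t|\Out(S)|)$ distinct restrictions $\lambda$ to $C$. The characters $\theta_1\times\lambda$ are $T$-invariant and lie over $\theta$. By the Clifford correspondence, $n\ge m/(t|\Out(S)|)$. Thus $m\le c_2n^3$.

\textbf{Step 2.} If $G$ is nilpotent, then it has class $2$.

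Otherwise we may assume that $G$ is as in Lemma \ref{class3}. Put $a=|G':N|$. Since $G'/N$ is central in $G/N$, we have $n\ge a-1$. The irreducible characters of $G/N$ have degree at most $a$, so $na^2\ge m(a-1)$. Hence $m\le2n(n+1)$.

Now let $G$ be solvable and not nilpotent. Write $G/\Phi(G)=Z\times(V\rtimes H)$ as in Proposition \ref{P5}, and pass to $V\rtimes H$. Put $W=\Irr(V)$, and let $K$ be the intersection of the kernels of the linear Brauer characters of $H$. Then $m=|H:K|$. By \eqref{count}, $H$ has at most $n$ orbits on $W^\sharp$, and $|H_wK:K|\le\ell(H_w)\le n$ for all $w\in W^\sharp$.

\textbf{Step 3.} $H$ is irreducible and semilinear.

If $W$ is reducible, then Lemma \ref{ratio}(1) gives $n\ge m/n^2$. If $W$ is imprimitive with $j$ summands, then $j\le n$, and Lemma \ref{ratio}(2) gives $n\ge m/(2jn)$.

Suppose that $H$ is primitive and not semilinear. In Lemma \ref{prim} we have $|C:E|\le\varepsilon^{9/2}$, by the P\'alfy--Wolf bound \cite[Theorem 3.5]{MW}. So $|H|\le fQ\varepsilon^{13/2}$, while $|W|\ge Q^\varepsilon$ and $\varepsilon\ge2$. Hence $|H|^{4/3}\le c_3(|W|-1)\le c_3n|H|$, and $m\le|H|\le c_3^3n^3$.

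\textbf{Step 4.} $\nu(H)=0$.

Let $H=\Gamma(Q,e,k,s)$, and suppose that $\nu(H)>0$. With $b$ as in Lemma \ref{semi}, put $z=(b,Q-1)$. Then $m=ze_{p'}$ and $z\le b-z\le ne$. So $m\le ne^2$, $b\le2ne$, and also $k\le ne$. It suffices to bound $e$ absolutely under the assumption $e>n$. In that case
\[(Q^e-1)_{p'}\le kb\le2e^4.\]

Suppose that $e$ is composite, with least prime divisor $u$. Both $Q^{e/u}-1$ and $(Q^e-1)/(Q^{e/u}-1)$ are at least $2^{\sqrt e}-1$, and one of them has $p$-part at most $e$. So $e$ is bounded. If $e=p$, which is odd because $e>n\geq 2$, then $\pi\ge2^e-1$ has $p$-part at most $e$. Again $e$ is bounded.

Finally let $e\ne p$ be a prime. Since $\ell(H_w)\le n<e$, all stabilizers are trivial. Take an $e$-element $g\in H-H_0$. By Hilbert's Theorem 90, $g^e\ne1$, for otherwise $g$ would fix a nonzero vector. As $g^e\in H_0\cap\F_Q^\times$, we get $e\mid z$. Also, $b/z>1$ divides $\pi$, all of whose prime divisors are at least $e$. Thus $\nu(H)=(b-z)/e\ge e-1\ge n$, a contradiction.

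This proves the structure statement. The formula for $\nu(G/\Phi(G))$ follows from \eqref{count} and Lemma \ref{semi}.

To see that the exponent is optimal, let $H=\{(x,y)\in(\F_{Q^2}^\times)^2:x/y\in\F_Q\}$ act diagonally on $V=\F_{Q^2}^2$. Put $G=V\rtimes H$ and take $p\nmid|G|$. Then $\Phi(G)=1$ and $V$ is reducible, while $m(G)=(Q^2-1)(Q-1)$ and $\nu(G)=2(Q-1)+(Q+1)=3Q-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Put $F=\mathrm F(G)$ and $n=\nu(G)$. By Theorem \ref{B}, we may assume that $\ell(G)\le cn^3+n$. By \cite{MN}, $|G/F|_{p'}$ is bounded in terms of $\ell(G)$ when $\OO_p(G)=1$. So $P=\OO_p(G/F)$ has bounded index in $G/F$.

The group $P$ acts faithfully on $F/\Phi(G)$, because the preimage of the kernel is nilpotent. It has boundedly many orbits there. So $F/\Phi(G)$ is a sum of boundedly many irreducible $P$-modules, each induced from a primitive module of a subgroup of bounded index. A $p$-group with a faithful primitive module has a cyclic subgroup of index at most $2$ \cite[\S1]{MW}. Hence $P$ has an abelian subgroup of bounded index, and we take its core in $G/F$.
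\end{proof}

\end{document}
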